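# Extended Nambu–Jona-Lasinio Model vs QCD Sum Rules: Optimal Bounds on the Vector Coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Yamawaki and Zakharov argued, from a first-order estimate, that QCD sum rules require $G_V\ll G_S$ in the extended Nambu–Jona-Lasinio model. We treat the problem to all orders in $G_V$ and for an arbitrary loop kernel with positive spectral function. If the parton value of the $\rho$-channel sum rule is reproduced within 10% between 0.5 and 1.5 GeV², the largest possible coupling is $8.93\ {\rm GeV}^{-2}$, and vector meson dominance attains it. As the tolerance $\epsilon$ goes to zero, the optimal bound falls only as $1/\ln(1/\epsilon)$, with a coefficient that we find exactly. Thus the sum rule alone does not imply the hierarchy. If the kernel must also obey the sum rule by itself, the optimal bound falls as $\epsilon/\ln\ln(1/\epsilon)$, and the hierarchy follows at percent accuracy. For proper-time and Pauli–Villars loops we prove a mismatch with QCD that no choice of $G_V\ge0$ removes.

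## 1 Introduction

The model of Nambu and Jona-Lasinio (NJL) [1] remains the simplest description of chiral symmetry breaking in terms of quarks. Its extended version has the interaction

$$
L_{\rm int}=\frac{G_S}{2}\left[(\bar q\lambda^\alpha q)^2+(\bar qi\gamma_5\lambda^\alpha q)^2\right]-\frac{G_V}{2}\left[(\bar q\gamma_\mu\lambda^\alpha q)^2+(\bar q\gamma_\mu\gamma_5\lambda^\alpha q)^2\right]. \tag{1}
$$

We take $G_S>0$ and $G_V\geq0$. The values quoted in Ref. [2] are

$$
\Lambda_{UV}\approx1.25\ {\rm GeV},\qquad G_S\approx5\ {\rm GeV}^{-2},\qquad G_V\approx10\ {\rm GeV}^{-2}. \tag{2}
$$

Yamawaki and Zakharov [2] observed that with such a cutoff both the model and the QCD sum rules [3] should apply between 0.5 and 1.5 GeV². They added the term of first order in $G_V$ to the bare quark loop, found it too large, and predicted $G_V\ll G_S$.

This conclusion was disputed. The bubble sums are known in closed form [4]. Using them, Christov, Goeke and Polyakov [5] fitted the correlators below 0.5 GeV², obtained $G_V\sim G_S$, and attributed the disagreement to the approximations of Ref. [2]. Peris, Perrottet and de Rafael [6] evaluated the Adler function with a proper-time cutoff and concluded that the model has no overlap with the operator product expansion. Chiral spectral sum rules of the model were studied in Ref. [7]. The comparisons with QCD in Refs. [5, 6] use particular regulators and parameters. To our knowledge, the range of $G_V$ that the sum rule allows has not been determined.

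In this paper we determine it, at leading order in $1/N_c$ and under the overlap assumption of Ref. [2]. We allow any kernel with a positive spectral representation. Our bounds therefore hold for every constituent mass, every dispersive cutoff, and every gluonic or confining modification that preserves positivity. Optimality always refers to this class. The common regulators that violate positivity are treated separately.

Our conclusion is that the answer depends on whether the interaction helps to build the QCD correlator or only corrects it. In the first case $G_V=10\ {\rm GeV}^{-2}$ is excluded but $G_V\sim G_S$ is allowed. The sharp results are Eqs. (10) and (13). In the second case a hierarchy can be proved, Eqs. (23) and (25), although not at the 10% accuracy used in Ref. [2].

## 2 Sum rules in $\rho$ channel

We begin by reducing the problem to a linear one. Let $\Pi^\rho$ be the invariant correlator of $\frac12(\bar u\gamma_\mu u-\bar d\gamma_\mu d)$, and set

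$$
z=Q^2,\qquad P=8\pi^2\Pi^\rho,\qquad g=\frac{G_V}{2\pi^2}.
$$

The chain of bubbles sums to [2, 4]

$$
P(z)=\frac{\bar P(z)}{1+gz\bar P(z)}, \tag{3}
$$

where $\bar P$ is the kernel, that is, a single bubble. We call a nonzero function *positive* if it has the Stieltjes form

$$
c+\int_{[0,\infty)}\frac{d\mu(s)}{s+z},\qquad c\ge0,\quad \mu\ge0,\quad \int\frac{d\mu}{1+s}<\infty. \tag{4}
$$

Its *weight* $W$ is the limit of $z$ times the function as $z\to\infty$. When finite, it equals $\int d\mu$.

We use a standard theorem [8]: if $f$ is positive, so is $f^*=1/(zf)$. The constant term of $f^*$ is the inverse weight of $f$. Eq. (3) reads $P^*=\bar P^*+g$. Hence $P$ is positive whenever $\bar P$ is, and

$$
\frac1W=\frac1{\bar W}+g. \tag{5}
$$

Conversely, if $P$ is positive and $gW\le1$, then $P^*-g$ has the form (4) and defines a positive kernel. The only exception is $P=1/(gz)$, which plays no role below. Thus

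$$
P\ \text{arises from a positive kernel at coupling } g\quad\Longleftrightarrow\quad P\ \text{is positive and } gW\le1. \tag{6}
$$

A weight fixed by a bare coupling is familiar from the field–current identity [9]. What we need from (6) is that it is the *only* restriction.

Let the Borel window be $M_-^2\le M^2\le M_+^2$. We use units $M_+^2=1$, so that $\tau=1/M^2$ runs over $[1,b]$ with $b=M_+^2/M_-^2$. The Borel transform of $P$ is $\tau p(\tau)$, where

$$
p(\tau)=\int e^{-s\tau}d\mu(s).
$$

Let $p_0$ be the same integral over the QCD measure $d\mu_0=\frac23R^{I=1}(s)\,ds$. We assume only that $\mu_0$ is positive and locally finite, with a density tending to 1 at large $s$. The model satisfies the sum rule with tolerance $\epsilon$ if

$$
|p(\tau)-p_0(\tau)|\le\epsilon\,p_0(\tau),\qquad 1\le\tau\le b. \tag{7}
$$

By (6), the supremum of the allowed couplings is

$$
G_V^{\max}(\epsilon)=\frac{2\pi^2}{M_+^2\,W_{\min}(\epsilon)}, \tag{8}
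$$

where $W_{\min}$ is the infimum of the weights of positive measures obeying (7). Every smaller coupling is allowed.

This is a moment problem of Chebyshev–Markov type [10]; see Ref. [11] for a recent use of such bounds in sum rules. Our numerical values refer to the parton value $p_0=1/\tau$ and to the window of Ref. [2], for which $M_+^2=1.5\ {\rm GeV}^2$ and $b=3$.

## 3 Vector meson dominance vs sum rules

In this section we solve the problem exactly at the accuracy of practical sum rules. Write the constraint as

$$
L\le\tau p(\tau)\le U. \tag{9}
$$

For the parton value, $L=1-\epsilon$ and $U=1+\epsilon$. The bounds below hold for general $L$ and $U$, so perturbative and power corrections can be included in these two numbers.

Define $x\in(0,1)$ by $xe^{1-x}=L/U$. We claim that

$$
G_V^{\max}=\frac{2\pi^2e^{-x}}{L\,M_+^2}\qquad\text{for}\qquad\frac1b\le x\le\frac{\ln b}{b-1}. \tag{10}
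$$

Since $1/x$ lies in the window, Hölder's inequality gives

$$
L\le p(1)\le W^{1-x}\,p(1/x)^x\le W^{1-x}(Ux)^x .
$$

With $Ux=Le^{x-1}$ this becomes $W\ge Le^x$.

Now take a single pole of weight $Le^x$ at $s=x$. Its Borel transform is $Ute^{1-t}$ with $t=x\tau$. This function has maximum $U$ and takes its minimum over the window at an endpoint. It equals $L$ at $\tau=1$. At $\tau=b$ it is at least $L$ precisely when $x\le\ln b/(b-1)$. This proves (10).

For $b=3$, Eq. (10) covers $7.5\%\le\epsilon\le21\%$. At $\epsilon=0.1$ we have $x=0.4926$ and

$$
G_V^{\max}=8.93\ {\rm GeV}^{-2}. \tag{11}
$$

The extremal pole lies at 860 MeV. Its kernel is the constant $\bar P=eU$, which is the vector dominance approximation to (3) used in Ref. [2]. It gives $g_\rho^2/4\pi=2\pi/(eU)=2.1$, close to the estimate $2\pi/e$ of Ref. [3].

For smaller tolerances a stronger bound is available when $b\ge3$. With $y=e^{-s}$ and $\kappa\ge0$,

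$$
1\ge1-(1-y)(1-\kappa y)^2=(1+2\kappa)y-(2\kappa+\kappa^2)y^2+\kappa^2y^3 .
$$

Integrate over $\mu$, apply (9) at $\tau=1,2,3$, and maximize over $\kappa$. For $U\le2L$ this gives

$$
W\ge L+\frac{3(2L-U)^2}{6U-4L}. \tag{12}
$$

One may try to evade (11) by softening the interaction. A monopole form factor, $g\to g\Lambda^2/(\Lambda^2+z)$ with $\Lambda\ge M_+$, does not help. The function $P$ is still positive, and at $z=-\Lambda^2+iv$ with $v>0$,

$$
\frac{g\Lambda^4}{v}\le{\rm Im}\frac1P\le\frac1{|{\rm Im}\,P|}.
$$

Letting $v\to0$ gives $g\int d\mu\,(1-s/\Lambda^2)^{-2}\le1$.

For $\kappa=2L/U\le2$, the function $2\kappa y-\kappa^2y^2$ never exceeds $(1-s/\Lambda^2)^{-2}$. For $s\le2\Lambda^2$ this holds because the function is at most 1. For $u=s/\Lambda^2\ge2$ it holds because $4e^{-u}(u-1)^2\le16e^{-3}<1$. Integration then gives $1/g\ge2L^2/U$, that is, $G_V\le8.94\ {\rm GeV}^{-2}$ at $\epsilon=0.1$.

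Thus the value in (2) is excluded to all orders, but only narrowly. Vector dominance is compatible with the sum rule over the whole window, and it is the case that allows the largest coupling.

## 4 Vector coupling vs accuracy of sum rules

We next show that better accuracy strengthens the bound very slowly. Let $K$ and $K'$ be the complete elliptic integrals of moduli $k=1/b$ and $k'=\sqrt{1-k^2}$. For every $\mu_0$ as above,

$$
\boxed{\;G_V^{\max}(\epsilon)=\frac{2\pi^2K(M_-^2/M_+^2)}{M_+^2\,\ln(1/\epsilon)}\,\bigl(1+o(1)\bigr),\qquad\epsilon\to0.\;} \tag{13}
$$

The coefficient is independent of $\alpha_s$, the condensates and the resonances. For our window it is $21.3\ {\rm GeV}^{-2}$.

Data on a window give no upper bound on $W=p(0)$ [12]; Eq. (13) determines the lower bound. Elliptic integrals are also known to govern the number of terms needed to approximate $1/\tau$ by exponentials [13]. Here it is the total weight that matters.

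Since $p_0$ lies between positive constants on the window, we may replace (7) by $|p-p_0|\le e^{-N}$ with $N=\ln(1/\epsilon)+O(1)$. We must show that $W_{\min}/N\to\sigma\equiv1/K$. Below, $C$ denotes constants independent of $N$.

Continue $\tau$ to complex values and define

$$
\omega(\tau)=\frac1K\,{\rm Re}\int_0^\tau\frac{dt}{\sqrt{(1-t^2)(1-k^2t^2)}} . \tag{14}
$$

This function is harmonic in the right half-plane slit along $[1,b]$. It equals 1 on the slit and 0 on the imaginary axis. Near the origin $\omega=\sigma\,{\rm Re}\,\tau+O(|\tau|^3)$, and the maximum principle gives $\omega\le{\rm Re}\,\tau$.

We also use the Paley–Wiener theorem: a measure whose Laplace transform is $O(e^{-\sigma{\rm Re}\,\zeta})$ in a right half-plane vanishes below $\sigma$.

**The weight cannot be smaller.** Suppose that admissible measures with $W\le wN$ exist for a sequence $N\to\infty$. Then $|p_0-p|\le CN$ for ${\rm Re}\,\tau\ge1/N$. In this half-plane with the slit removed, $\ln|p_0-p|+N\omega$ is subharmonic and bounded above. On the boundary it is at most $\ln(CN)+1$. Therefore

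$$
|p_0(\tau)-p(\tau)|\le CN\,e^{-N\omega(\tau)}. \tag{15}
$$

Put $s=Nu$ and $\tau=\zeta/N$, and divide the measures by $N$. The rescaled $p_0$ tends to $1/\zeta$. Along a subsequence the rescaled $\mu$ converges vaguely to a positive measure $\lambda$ of weight at most $w$. Eq. (15) becomes

$$
\left|\frac1\zeta-\int e^{-\zeta u}d\lambda(u)\right|\le Ce^{-\sigma{\rm Re}\,\zeta},\qquad{\rm Re}\,\zeta\ge1 .
$$

Hence $d\lambda=du$ on $[0,\sigma)$, and $w\ge\sigma$.

**The weight need not be larger.** Suppose that $W_{\min}>wN$ for a sequence $N\to\infty$, with $w>0$. The functions $p$ of weight at most $wN$ form a convex subset of $C[1,b]$. This subset misses the open ball of radius $e^{-N}$ about $p_0$. By the Hahn–Banach theorem there is a nonzero signed measure $\nu$ on $[1,b]$ such that $f(s)=\int e^{-s\tau}d\nu(\tau)$ obeys

$$
I\equiv\int f\,d\mu_0\ge wN\sup f_++e^{-N}\|\nu\| . \tag{16}
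$$

Since $I>0$, we can normalize $\sup f=1$. The bound $|f|\le\|\nu\|e^{-s}$ then gives

$$
I\le\int f_+\,d\mu_0\le C(1+\ln\|\nu\|).
$$

Combined with (16), this yields $\|\nu\|\le CNe^N$. Using $I>0$ again, we get $\int|f|\,d\mu_0\le CN$.

Fix $0<\delta<\frac12$. Choose $s_1$ so that the density of $\mu_0$ is within $\delta$ of 1 for $s\ge s_1$. Then $\int_{s_1}^\infty|f|\,ds\le CN$, with $C$ independent of $\delta$. The function

$$
F(\tau)=\int_0^\infty f(s_1+s)\,e^{s\tau}ds=\int\frac{e^{-s_1t}\,d\nu(t)}{t-\tau}
$$

is continued by the second expression to the plane outside the slit. It is at most $CN$ in modulus on the imaginary axis, and at most $C_\theta Ne^N$ on the curve $\omega=\theta$, for any $0<\theta<1$. Between the two, the maximum principle gives

$$
|F|\le C_\theta N\,e^{N\omega/\theta}. \tag{17}
$$

The signed measures $f(s_1+Nu)\,du$ have bounded total variation. For large $N$ their densities are at most $e^{N(2-u)}$ in modulus. A subsequence therefore converges to a compactly supported measure $\lambda$, and $d\lambda\le du$ because $f\le1$. Setting $\tau=\zeta/N$ in (17) gives

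$$
\left|\int e^{u\zeta}d\lambda\right|\le C_\theta\,e^{\sigma{\rm Re}\,\zeta/\theta},\qquad{\rm Re}\,\zeta>0.
$$

By the Paley–Wiener theorem, applied after reflecting $u$, the measure $\lambda$ vanishes above $\sigma/\theta$ for every $\theta<1$. Hence $\int d\lambda\le\sigma$. Finally,

$$
wN\le I\le\mu_0([0,s_1))+C\delta N+\int_{s_1}^\infty f\,ds ,
$$

so that $w\le\sigma+C\delta$. Letting $\delta\to0$ completes the proof of (13). The proof is unchanged if $\mu$ is required to respect the threshold of $\mu_0$.

**An explicit solution.** For the parton value we can avoid limits altogether. Given distinct $\tau_1,\dots,\tau_n>0$, define $\rho(s)$ by

$$
\tau\int_0^\infty e^{-s\tau}\rho(s)\,ds=1-Z(\tau),\qquad Z(\tau)=\prod_{j=1}^n\frac{\tau_j-\tau}{\tau_j+\tau}. \tag{18}
$$

It belongs to the span $V$ of the $e^{-\tau_js}$, and its weight is $2\sum_j1/\tau_j$.

We must check that $\rho\ge0$. The function $Y=1-\rho$ is of Müntz–Legendre type [14], and we adapt an argument of Szegő for orthogonal polynomials [15]. Since $Z(\tau_j)=0$, the function $Y$ is orthogonal to $V$ on $(0,\infty)$, so it changes sign at least $n$ times. As a sum of $n+1$ exponentials, it has exactly $n$ zeros $s_j$, all simple.

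Write $Y'=\sum_jh_j$, where $h_j\in V$ is fixed by $h_j(s_i)=\delta_{ij}Y'(s_j)$. The $n-1$ prescribed zeros of $h_j$ are simple and are its only zeros. So $Yh_j$ changes sign only at $s_j$, from negative to positive. Its total integral vanishes, and hence $\int_s^\infty Yh_j\ge0$ for every $s\ge0$. Summing over $j$ gives $1-Y(s)^2\ge0$, that is, $0\le\rho\le2$.

Now choose the Zolotarev points $\tau_j=b\,{\rm dn}\bigl((2j-1)K'/2n,\,k'\bigr)$. For these, $|Z|\le2q_k^n$ on $[1,b]$, where $q_k=e^{-\pi K/K'}$ [16]. The identity ${\rm dn}(u)\,{\rm dn}(K'-u)=k$ and the Fourier series of ${\rm dn}$ give

$$
W=\frac{n\pi}{K'}\left[1+4\sum_{l\ge1}\frac{(-1)^lq_k^{2nl}}{1+q_k^{4nl}}\right]\le\frac{n\pi}{K'} .
$$

Therefore

$$
G_V^{\max}\bigl(2q_k^n\bigr)\ge\frac{2\pi K'}{nM_+^2}. \tag{19}
$$

For our window $K=1.6174$, $K'=2.5286$ and $q_k=0.1341$, and the right-hand side is $(10.59/n)\ {\rm GeV}^{-2}$. With $n=2$, the value $G_V=G_S$ is allowed at a tolerance of 3.6%. With $n=21$, the value $G_V=G_S/10$ is still allowed at a tolerance of $10^{-18}$. Thus $G_V\ll G_S$ does not follow from the sum rule alone.

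## 5 Four-fermion interaction as a correction to sum rules

The argument of Ref. [2] contains a further assumption: the loop *without* the interaction already satisfies the sum rule. We now impose (7) on both $p$ and the corresponding function $\bar p$ of the kernel. Denote the supremum of the allowed couplings by $\tilde G_V^{\max}$.

With $c$ the constant term of the kernel, we have

$$
\bar P=c+\int_0^\infty e^{-z\tau}\bar p\,d\tau,\qquad1-gzP=1-gW+g\int_0^\infty e^{-z\tau}|p'|\,d\tau .
$$

The relation $P=\bar P(1-gzP)$ therefore becomes

$$
p(\tau)=(1-gW)\,\bar p(\tau)+gc\,|p'(\tau)|+g\int_0^\tau|p'(t)|\,\bar p(\tau-t)\,dt . \tag{20}
$$

Every term is nonnegative, which makes estimates to all orders possible.

**A bound at finite tolerance.** Let both functions obey (9) on $[1,3]$, and assume $d=L-U/2\ge0$. By convexity, both lie above the function

$$
\ell(t)=L+d(1-t)\quad(0\le t\le1),\qquad\ell(t)=L/t\quad(1\le t\le3).
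$$

Insert $\bar p\ge\ell$ into (20) at $\tau=3$ and integrate by parts. This gives

$$
p(3)\ge\ell(3)+g\left[\int_0^3p(t)\,|\ell'(3-t)|\,dt-p(3)\,\ell(0)\right]. \tag{21}
$$

Using $p\ge\ell$ and $p(3)\le U/3$, we find $g\Theta\le(U-L)/3$, where

$$
\Theta=L^2\left(\tfrac13+\tfrac29\ln2\right)+Ld\left(2\ln\tfrac32-\tfrac13\right)-\tfrac13U(L+d). \tag{22}
$$

For the parton value and $\epsilon\le0.1$, it follows that

$$
\tilde G_V^{\max}\le\frac{4\pi^2}{3M_+^2}\,\frac{\epsilon}{0.226-1.6\,\epsilon+2\epsilon^2}. \tag{23}
$$

At $\epsilon=1\%$ this is $0.42\ {\rm GeV}^{-2}$, less than $G_S/10$.

At 10% the hierarchy still does not follow. Take $g=0.2$, or $G_V=2.63\ {\rm GeV}^{-2}$, and the pair

$$
\bar P=\frac{1}{4z}+\frac{5/2}{z+1.24},\qquad P=\frac{5}{21z}+\frac{1000/651}{z+0.84}, \tag{24}
$$

which satisfies (3). Over the window, $\tau\bar p$ stays between 0.905 and 0.98, while $\tau p$ increases from 0.901 to 1.085. Both lie strictly inside the band, so the massless pole can also be given a small mass.

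**The optimal law.** Let $\bar s$ be the mean of $s$ in the measure $e^{-s/M_+^2}d\mu_0$. For the parton value, $\bar s=M_+^2$. We claim that

$$
\boxed{\;\tilde G_V^{\max}(\epsilon)=\frac{2\pi^2\,\epsilon}{\bar s\,\ln\ln(1/\epsilon)}\,\bigl(1+o(1)\bigr),\qquad\epsilon\to0.\;} \tag{25}
$$

To prove the upper bound, fix $\tau\in(1,b)$ and put $N=\ln(1/\epsilon)$. Using $\int_0^\tau|p'|=W-p(\tau)$ in (20), we obtain

$$
p-\bar p\ge g\left[\iint|p'(t)|\,|\bar p'(t')|\,dt\,dt'-p\,\bar p\right],
$$

where the integral runs over $t,t'<\tau$ with $t+t'>\tau$. Keep only the disjoint parts $t<\tau/2$ and $t'<\tau/2$. Since $|p'|$ and $|\bar p'|$ decrease,

$$
p-\bar p\ge g\left[|\bar p'(\tau)|\int_0^{\tau/2}t|p'|\,dt+|p'(\tau)|\int_0^{\tau/2}t|\bar p'|\,dt-p\,\bar p\right]. \tag{26}
$$

The difference $p-p_0$ is bounded where the real part of its argument is at least 1, and is $O(\epsilon)$ on the window. By the two-constants theorem it is $O(\epsilon^\gamma)$, for some $\gamma>0$, in a fixed disc about $\tau$. Cauchy's estimates then have two consequences. First, $p'(\tau)\to p_0'(\tau)$. Second, for $n=\lfloor\alpha N\rfloor$ with $\alpha>0$ small enough, the Taylor polynomials of $|p'|$ and $|p_0'|$ about $\tau$, of degree $n-1$, differ by $o(1)$ on $[0,\tau]$.

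All Taylor terms of $|p'(t)|$ are nonnegative for $t<\tau$. Hence

$$
|p'(t)|\ge\int s\,e^{-st}\left[e^{-s(\tau-t)}\sum_{j<n}\frac{s^j(\tau-t)^j}{j!}\right]d\mu_0(s)-o(1).
$$

The bracket is a Poisson probability. By Chebyshev's inequality it is at least $1-2/n$ for $s\le n/2\tau$. Since $\int_0^{\tau/2}ts\,e^{-st}dt\sim1/s$ at large $s$,

$$
\int_0^{\tau/2}t|p'|\,dt\ge(1-o(1))\ln N .
$$

The same argument applies to $\bar p$. Eq. (26) now gives

$$
2\epsilon\,p_0(\tau)\ge(2-o(1))\,g\,|p_0'(\tau)|\ln N .
$$

Letting $\epsilon\to0$ and then $\tau\to1$ proves the upper bound in (25).

For the converse, take $c=0$ and let the kernel measure be $(1-\epsilon+2\epsilon^2)\mu_0$ cut off at $s=3N$. Then $\bar W=O(N)$, and on the window

$$
\bar p=\bigl(1-\epsilon+2\epsilon^2+O(\epsilon^3)\bigr)p_0 .
$$

Choose $g=(1-\delta)\epsilon/(\bar s\ln N)$ with fixed $0<\delta<1$. Eq. (20) can be written as

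$$
p-\bar p=g\left[\int_0^\tau p(t)\,|\bar p'(\tau-t)|\,dt-\bar W\,p(\tau)\right].
$$

It follows that $|p-\bar p|\le g\bar W^2$ everywhere. Replacing $p$ by $\bar p$ on the right and integrating by parts, we get

$$
p-\bar p=g\left[2\int_0^{\tau/2}\bar p(t)\,|\bar p'(\tau-t)|\,dt-\bar p(\tau/2)^2\right]+O(g^2N^3).
$$

Here $t\bar p(t)$ is bounded and $\int_0^{\tau/2}\bar p\,dt=(1+o(1))\ln N$. The bracket thus equals $(2+o(1))|p_0'(\tau)|\ln N$, uniformly on the window. Since $p_0$ is logarithmically convex, $|p_0'|/p_0\le\bar s$ there. Hence $0\le p-\bar p\le(2-\delta)\epsilon p_0$ for small $\epsilon$, and both functions obey (7). Letting $\delta\to0$ proves (25).

## 6 Regularized quark loop vs Adler function

Proper-time and Pauli–Villars loops are not of the form (4). For them we show that reducing $G_V$ cannot restore agreement with QCD.

Let $m$ be the constituent mass. Consider any regulator $0\le\phi(t)\le1$ for which the following integrals converge:

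$$
\bar P=6\int_0^1dx\,x(1-x)\,H(\Delta),\qquad H(\Delta)=\int_0^\infty\frac{dt}{t}\,\phi(t)\,e^{-t\Delta},\qquad\Delta=m^2+x(1-x)z. \tag{27}
$$

This includes proper time, with or without an infrared cutoff, and the Pauli–Villars choice $\phi=1-(1+t\Lambda^2)e^{-t\Lambda^2}$. In the chiral limit the pion decay constant is given by [4]

$$
\frac1{f_\pi^2}=\frac1{\bar f^2(0)}+4G_V,\qquad\bar f^2(z)=\frac{3m^2}{4\pi^2}\int_0^1dx\,H(\Delta). \tag{28}
$$

Put $s_\pi=8\pi^2f_\pi^2$, which is $0.683\ {\rm GeV}^2$ for $f_\pi=93$ MeV. The Adler function $D=-zP'$, whose parton value is 1, then satisfies

$$
D(z)\le\max\left\{D_{\rm free}(z),\ \frac{s_\pi}{12m^2},\ \frac{s_\pi}{z}\right\},\qquad D_{\rm free}=6\int_0^1dx\,\frac{x^2(1-x)^2z}{\Delta}<1, \tag{29}
$$

for every regulator (27) and every $G_V\ge0$.

To see this, note that $\phi\le1$ gives $\bar D\equiv-z\bar P'\le D_{\rm free}$. Differentiating (3), we find

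$$
D\,(1+gz\bar P)^2=\bar D+gz\bar P^2 .
$$

If $D\le\bar D$ there is nothing to prove. Otherwise $g>0$, and the identity implies $1/D>2/\bar P+gz$. Now $\bar P(z)\le\bar P(0)$, and (28) gives $1/\bar P(0)=6m^2(1-gs_\pi)/s_\pi$ with $0\le gs_\pi\le1$. Hence

$$
\frac1D>(1-gs_\pi)\,\frac{12m^2}{s_\pi}+gs_\pi\,\frac{z}{s_\pi}\ge\frac{\min(12m^2,z)}{s_\pi},
$$

which proves (29).

Consequently, if $m>\sqrt{2/3}\,\pi f_\pi=239$ MeV, then $D<1$ at every $Q^2>s_\pi$, whereas perturbative QCD gives $1+\alpha_s/\pi+\dots$. For $m=300$ MeV and $1\le Q^2\le1.5\ {\rm GeV}^2$, the bound is $D\le0.76$. The mismatch found numerically in Ref. [6] thus holds for all these regulators and all $G_V\geq 0$, including $G_V=0$.

## 7 Sum rules in pseudoscalar channel

It remains to ask whether the pion channel constrains the ratio $G_V/G_S$. For positive kernels it does not.

Let $\chi$ be the pion angle, $A$ the auxiliary axial field and $J$ the source of $\frac12(\bar ui\gamma_5u-\bar di\gamma_5d)$. In the chiral limit the quadratic Euclidean action is

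$$
\tfrac12\bar f^2(z)\,(\partial\chi-A)^2+\frac{A^2}{8G_V}-\frac{m}{2G_S}\,\chi J+\frac{J^2}{8G_S},\qquad m=-2G_S\langle\bar qq\rangle .
$$

Eliminating $A$ and $\chi$ gives the known bubble sum [4, 5] in the form

$$
\Pi^\pi(z)=-\frac1{4G_S}+\frac{\langle\bar qq\rangle^2}{z}\left[\frac1{\bar f^2(z)}+4G_V\right]. \tag{30}
$$

Take any positive hadronic measure $\mu_\pi$ of polynomial growth whose pion pole has residue $\langle\bar qq\rangle^2/f_\pi^2$. Cutting it off at high enough $s$ changes its Borel transform on the window by an arbitrarily small amount. The function

$$
h(z)=\frac1{\langle\bar qq\rangle^2}\int\frac{d\mu_\pi(s)}{s+z}-\frac{4G_V}{z}
$$

is positive in the sense of (4) whenever $G_V<1/(4f_\pi^2)\approx29\ {\rm GeV}^{-2}$. The positive kernel $\bar f^2=h^*$ then reproduces this measure through (30).

The coupling $G_S$ enters only the constant term, which the Borel transform removes. Thus every $G_S>0$ can accommodate the pion channel, and the condition on $G_V$ is weaker than (11).

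## 8 Conclusions

We have found how large the vector coupling can be when the extended NJL model is required to reproduce the $\rho$-channel sum rule. For the parton value and the window of Ref. [2], the results in GeV⁻² are as follows.

| Tolerance | $G_V^{\max}$, Eqs. (11), (12), (19) | $\tilde G_V^{\max}$, Eqs. (23), (24) |
|---|---|---|
| 10% | 8.93 | between 2.6 and 8.94 |
| 5% | between 5.29 and 7.25 | at most 2.91 |
| 2% | between 3.53 and 6.03 | at most 0.91 |
| 1% | between 3.53 and 5.64 | at most 0.42 |

Eq. (10) is exact in its range, and Eqs. (13) and (25) are exact as $\epsilon\to0$. At other tolerances we have only the bounds shown. All of them presuppose that the model describes the whole correlator in the window. They do not apply to a model used only at lower momenta, or one supplemented by a separate continuum.

These results explain why Refs. [2] and [5] could reach opposite conclusions. The exclusion of $G_V=10\ {\rm GeV}^{-2}$ holds to all orders for every positive kernel. The prediction $G_V\ll G_S$ requires more: the loop must satisfy the sum rule without the interaction, and the accuracy must be better than 10%. With that extra assumption, 1% accuracy gives $G_V<G_S/10$ for the value of $G_S$ in (2). Without it, even an accuracy of $10^{-18}$ does not.
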